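# The distribution of the basins of attraction in the web map with weak dissipation

Claude

*Autonomous unpublished manuscript*

*The basins of the dissipative web map are studied when the nonlinearity K and the ratio γ/K of dissipation to nonlinearity tend to zero at unrelated rates. For every crystal and quasi-crystal symmetry, a formula is proved for the share of initial points attracted to each cell of the web. Its errors, summed over all cells, tend to zero. It is shown that an orbit is captured on the ray of its initial point, and the law of the capture radius is found. For the square web the formula is given by explicit integrals.*

A weakly damped map can have a great many attractors [1], and then one wants to know how the phase plane is divided among them. For the stochastic web [2], friction was considered by Vasil'ev et al. [3]. Savin and Savin [4] found numerically that the attractors of the dissipative web map and their basins are governed by K/γ, and that the basin of the central attractor contains radial rays. Nonlinear dissipation was studied numerically in [5, 6]. The size of the region occupied by stable points of a damped phase-space lattice was estimated in [7]. I know of no formula for the sizes of the basins in this problem.

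The closest rigorous results concern flows. They are the formula for the probability of capture at a separatrix [8], and the exponential law of capture from the ergodic component of a torus flow, obtained by Dolgopyat, Freidlin and Koralov with a regularizing noise [9]. Our law resembles the latter. Here, however, there is no noise, the number of cells grows without bound, and the web may be quasi-periodic. We also treat the map itself, with dissipation that may be far weaker than the splitting of its separatrices. The main tools are two-scale convergence [10] and Moser's twist theorem [11]. The papers [3], [9] and [13] are described from memory.

### 1. The conservative web with a constant drift

Fix an integer q ≥ 3. Let $e_j=(\cos\frac{2\pi j}{q},\sin\frac{2\pi j}{q})$ for $0\le j<q$, and let J be the rotation by π/2. For $z\in\mathbb R^2$ put $[z]=(e_j\cdot z)_j \bmod 2\pi$. The closure of these points is a torus Ω, with Haar probability P and mean E. We write ω+z for ω+[z].

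For a drift $Z\in\mathbb R^2$ and phases ω∈Ω, consider the Hamiltonian system

$$\psi_{Z,\omega}(\zeta)=-\sum_j\cos(\omega_j+e_j\cdot\zeta)+JZ\cdot\zeta,\qquad \dot\zeta=J\nabla\psi_{Z,\omega}=V(\omega+\zeta)-Z, \tag{1}$$

where $V(\omega)=\sum_j Je_j\sin\omega_j$. For Z=0 and ω=0 this is the usual averaged web [2]. We have |V| ≤ q, EV=0 and

$$\psi_{Z,\omega}(v+\zeta)=\psi_{Z,\omega+v}(\zeta)+JZ\cdot v. \tag{2}$$

The orbit ζ(t) of the origin defines a flow $g_Z^t\omega=\omega+\zeta(t)$ on Ω. It is divergence-free and so preserves P.

Call Z *nonresonant* if k·Z ≠ 0 for every nonzero vector k that is an integer combination of the $e_j$. This excludes countably many lines. For such Z the linear flow ω+tZ is minimal and ergodic. Define two sets of pairs (Z,ω):

- C consists of the pairs for which a closed orbit of (1) surrounds the origin. It is open.
- O consists of the pairs for which Z is nonresonant and the origin lies on an unbounded component of a regular level of $\psi_{Z,\omega}$.

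By analyticity, ψ has countably many critical values and its levels have zero area. A closed orbit is surrounded by neighbouring closed orbits. Hence, by Fubini's theorem, for nonresonant Z the sections $C_Z$ and $O_Z$ partition Ω up to a null set.

**Lemma 1.** *Let Z be nonresonant.*

*(i) Every regular level of $\psi_{Z,\omega}$ has exactly one unbounded component.*

*(ii) The set O does not meet $\overline C$. If (Z,ω)∈C, there is a Jordan curve Λ around the origin with $(Z,\omega+\zeta)\notin\overline C$ for all ζ∈Λ.*

*(iii) Every bounded $g_Z^t$-invariant function is constant almost everywhere on $O_Z$.*

For periodic webs this picture is due to Arnold [12], and part (i) was extended to more frequencies by Dynnikov [13]. We give a proof that yields all three parts for every q.

*Proof.* Fix ω, write $\psi=\psi_{Z,\omega}$, and draw Z horizontally. The height ℓ(ζ)=JZ·ζ satisfies |ψ−ℓ| ≤ q, so each level lies in a horizontal strip. A *crossing* is a properly embedded line that lies in a horizontal strip and joins its two ends.

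*Ordering.* Call a pair of crossings an *inversion* if Γ lies below Γ′ and the gap $d=\inf_\Gamma\psi-\sup_{\Gamma'}\psi$ is positive. Then d ≤ 2q. The band between the two curves lies in |ℓ−c| ≤ q, where $c=\sup_{\Gamma'}\psi$. It contains an interval of length at least d/(q+|Z|) of every vertical line.

Suppose inversions exist, and let D be the supremum of their gaps. Take 0<η<D/2 and an inversion with d>D−η. By minimality and (2), for integers 0 ≤ k ≤ 1/η there are vectors $v_k$ with

$$\ell(v_k)=4k\eta,\qquad \sup|\psi(\cdot+v_k)-\psi-4k\eta|\le\eta .$$

The values of ψ on $\Gamma+v_{k+1}$ exceed those on $\Gamma'+v_k$ by at least d+2η>D. So these curves are disjoint and the first lies above the second. The translated bands are therefore disjoint. There are at least 1/η of them, all in |ℓ−c| ≤ q+4, and each takes a length at least D/(2q+2|Z|) from a vertical line. This is impossible for small η. Thus crossings contained in levels of ψ are ordered as their levels are.

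*Gates.* A *gate* for the level c is a simple polygonal line with finitely many sides, along which ℓ runs from −∞ to +∞ and ψ−c has exactly one zero. The zero must be simple and not at a vertex. A gate remains a gate under small changes of Z, ω and c.

If a level contains two crossings, they bound an open band. By the ordering, the bands of different levels are disjoint, so there are only countably many such levels. Choose any other regular level $c_0$.

Its components form a locally finite family of disjoint curves. Two points off the level can be joined in its complement unless a single component separates them. A component that is not a crossing cuts off only part of a half-strip, and that part contains no crossing. Since the level separates the far lower half-plane from the far upper one, it contains a crossing, which is unique. Points just below and just above this crossing can be joined to the respective half-planes without meeting the level. These paths and a short transversal give a gate σ.

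For any c, choose v with ℓ(v)=c−c₀. The phases ω+v+tZ come arbitrarily close to ω as t→±∞. By (2), the corresponding lines σ+v+tZ are gates for c. So every level has gates arbitrarily far to the left and right.

*Part (i).* The component through the zero of a gate crosses that gate exactly once. It is therefore a crossing, and passes through the zeros of all gates of its level. Any unbounded component meets some gate, so it is this same component. Call it Γ(c).

*Part (ii).* Suppose the orbit of a point meets a gate of its own level c. Then no closed orbit surrounds the point. Otherwise it would meet both halves of the gate, where ψ<c and ψ>c respectively. By transversality, meeting the gate is an open condition on (Z,ω). This proves the first claim.

Now let (Z,ω)∈C. The origin is on no Γ(c). So there is a number $c_*$ such that it lies above Γ(c) for regular $c<c_*$ and below Γ(c) for regular $c>c_*$. Take a gate for $c_*$ far on each side of the origin. Choose regular $c_-<c_*<c_+$ so close that both lines are gates for every level in $[c_-,c_+]$. These gates and $\Gamma(c_\pm)$ bound a quadrilateral around the origin. The orbit of each boundary point meets a gate of its own level, so this boundary serves as Λ.

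*Part (iii).* Take a strictly invariant Borel version U of the function. For regular c, let $\hat U(\omega,c)$ be the common value of U(ω+ζ) for ζ∈Γ(c). Its superlevel sets are projections of Borel sets, so it is Lebesgue measurable. By (2),

$$\hat U(\omega+v,\,c-\ell(v))=\hat U(\omega,c).$$

Taking v parallel to Z and using ergodicity shows that $\hat U$ is almost everywhere independent of ω. Taking arbitrary v then shows that it is independent of c. Since ∇ψ ≠ 0 almost everywhere, a null set of levels occupies zero area. Fubini's theorem completes the proof. ∎

By (ii), the boundary of C is null, and so is its section at each nonresonant Z. Define

$$a(Z)=P(C_Z),\qquad S(Z)=\exp\Big(-2\int_1^\infty a(sZ)\frac{ds}{s}\Big),\qquad w(Z)=\frac{S(Z)}{\pi|Z|^2}. \tag{3}$$

For nonresonant Z, Weyl's theorem shows that a(Z) is the fraction of the plane filled by closed orbits of (1).

If |Z|>q there are no closed orbits, so a=0 and S=1. The origin is a nondegenerate minimum of $\psi_{0,0}$, so (0,0)∈C and $a\ge a_0>0$ near Z=0. Hence $S(Z)=O(|Z|^{2a_0})$ as Z→0, and w is locally integrable. With r=|Z| we have

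$$r\partial_rS=2aS,\qquad \int a\,w\,dZ=1. \tag{4}$$

### 2. The dissipative web map

Let K, γ>0. In the coordinates z=(x,p), with p=y+γx, the dissipative web map (formula (4) of [4]) is exactly

$$f(z)=e^{-2\pi\gamma/q}\,\mathrm{Rot}_{-2\pi/q}\,(x,\;p+K\sin x).$$

We remove the rotation by passing to $F=f^q$, and put

$$\varepsilon=2\pi\gamma/K .$$

The map F is a diffeomorphism with constant Jacobian $e^{-2K\varepsilon}$, and

$$|F(z)-e^{-K\varepsilon}z|\le qK. \tag{5}$$

In particular, all forward orbits are bounded.

Fix a point z₀, and let Z=εz₀, ω=[z₀] and $\lambda=e^{-K\varepsilon/q}$. Writing $\mathrm{Rot}_{2\pi j/q}f^j(z_0+\zeta)=z_0+\zeta_j$, we find

$$\zeta_{j+1}=\lambda\big(\zeta_j+KJe_j\sin(\omega_j+e_j\cdot\zeta_j)\big)-\frac{1-\lambda}{\varepsilon}Z .$$

The right side is entire in all variables, including K and ε. Therefore

$$F(z_0+\zeta)=z_0+e^{-K\varepsilon}G(\zeta),\qquad G(\zeta)=\zeta+KJ\nabla\psi_{Z,\omega}(\zeta)+O(K^2), \tag{6}$$

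where G preserves area. The remainder is uniform for bounded Z and ε and bounded complex ζ.

At fixed ε, (6) is a difference scheme for the flow ż=V([z])−εz, which contains only the ratio K/γ. This flow has divergence −2ε, so it has no closed orbits or separatrix cycles. If its equilibria are nondegenerate, almost every orbit tends to a sink. For small K each sink continues to a fixed point of F that attracts any given compact part of its basin. This standard averaging argument accounts for the similarity seen in [4] at small K. It gives no formula for the basins and is not uniform in ε.

To state the results, put

$$\mathcal T=\{z:(\varepsilon z,[z])\in C\},$$

and call its connected components T the *cells*. They depend only on q and K/γ. The basin B(T) is the set of points whose F-orbits eventually stay in T. Fix R>q, and let μ be normalized area on the disc |z| ≤ R/ε, which contains all the cells.

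**Theorem 1.** *Let q ≥ 3, and let K→0 and γ/K→0 with no relation between the two rates. Then*

$$\sum_T\Big|\,\mu(B(T))-\varepsilon^2\!\int_T w(\varepsilon z)\,dz\Big|\longrightarrow0. \tag{7}$$

*The predicted shares have sum tending to 1. For every η>0 there is L such that the cells of diameter greater than L eventually attract a total share less than η. Moreover,*

$$\int U\,d\mu-\varepsilon^2\!\int_{\mathcal T}U(z)\,w(\varepsilon z)\,dz\longrightarrow0 \tag{8}$$

*uniformly over all Borel functions with |U| ≤ 1 and U∘F=U.*

Thus a typical cell of area |T| at the point z attracts the share $|T|\,S(\varepsilon z)/(\pi|z|^2)$.

Let $z_\infty$ be the coordinatewise upper limit of $F^nz$. It records where the orbit ends up, whatever the type of its attractor.

**Theorem 2.** *Let z have distribution μ. In the same limit, $(\varepsilon z,\varepsilon z_\infty)$ converges in law to (Z, ξZ), where Z is uniform on the disc |Z| ≤ R and*

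$$\Pr(\xi=1\mid Z)=a(Z),\qquad \Pr(\xi\le s\mid Z)=(1-a(Z))\frac{S(sZ)}{S(Z)}\quad(0<s<1).$$

*In particular, $\varepsilon z_\infty$ has the limiting density a(Z)w(Z).*

So, on the scale K/γ, the basins are stretched along radial rays. The number S(Z) is the probability that an orbit coming from outside reaches Z without being captured. The limiting law has no atom, so the share of the central attractor tends to zero. By Theorem 1, any family of o((K/γ)²) cells also attracts a vanishing share.

Both proofs use the equidistribution

$$\varepsilon^2\!\int\Phi(\varepsilon z,[z])\,dz\longrightarrow\iint\Phi\,dZ\,dP. \tag{9}$$

For a test function of Z times a character of Ω, this is the Riemann–Lebesgue lemma. By approximation it holds for bounded, compactly supported Borel functions Φ that are continuous almost everywhere. In particular, a factor $1_C$ is allowed.

### 3. The capture in the cells

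**Lemma 2.** *For every η>0 there are L and δ>0 with the following property. If K, ε<δ, then for every $z_0\in\mathcal T$ outside a set of area $\eta\varepsilon^{-2}$, the cell of z₀ has diameter at most L and contains the whole forward orbit of z₀.*

*Proof.* Fix (Z,ω)∈C with Z nonresonant. Let K, ε→0 and (εz₀,[z₀])→(Z,ω). The symbol o(1) refers to this limit. By Lemma 1(ii), the cell of z₀ eventually lies inside z₀+Λ, which bounds its diameter.

Take a thin annulus of closed orbits of $\psi_{Z,\omega}$ around the origin. Since C is open, the annulus and its interior, translated by z₀, eventually lie in the cell of z₀. Introduce action-angle variables (I,φ), where 2πI is the enclosed area, and let ν(I) be the frequency.

The function ν is not constant. Otherwise the flow over one period, being analytic, would be the identity on the whole plane, contrary to Lemma 1(i). Shrinking the annulus, we may assume ν′≠0. By (6), on a fixed complex neighbourhood G has the form

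$$\varphi\mapsto\varphi+K(\nu(I)+o(1)),\qquad I\mapsto I+K\,o(1).$$

Since G preserves area in the plane, each closed curve going around the annulus meets its image. Moser's small twist theorem [11, §32] applies to analytic maps of this form once the o(1) terms are below a threshold independent of K. It gives an invariant graph I=β(φ) with sup|β′|=o(1). Thus β=I₀+o(1), where the constant I₀ is bounded away from zero.

We now bend this curve so that the dissipative map takes it strictly inside itself, however small ε is. Put Y=I−β(φ). The function Y∘G−Y vanishes on Y=0, and its I-derivative is o(K). Hence

$$|Y\circ G-Y|\le o(K)\,|Y|.$$

By the divergence theorem, the mean of ζ·∇I over φ equals 2I. So there is a periodic function χ of zero mean, with uniformly bounded derivatives, such that

$$\nu(I_0)\chi'(\varphi)=2I_0-(\zeta\cdot\nabla I)(I_0,\varphi).$$

Let W=Y−εχ(φ). On the curve W=0 we have Y=O(ε), so G changes W by −Kε(ν(I₀)χ′+o(1)). The subsequent multiplication by $e^{-K\varepsilon}$ changes W by −Kε(ζ·∇I+o(1)). The total change is

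$$-K\varepsilon\,(2I_0+o(1))<0 .$$

Therefore F maps the disc bounded by z₀+{W=0} into its interior. This disc contains z₀ and lies in its cell.

We have shown that almost every point of C has a neighbourhood in C on which the assertion holds with some L and δ. Finitely many such neighbourhoods cover C up to measure η/2. Since ∂C is null, (9) gives the bound on the exceptional area. ∎

### 4. The transport between the cells

The next lemma shows that the values of an invariant function in the cells determine its weak limit everywhere.

**Lemma 3.** *Let K, ε→0 along a sequence, and let $U_n$ be invariant Borel functions of the corresponding maps F, with $|U_n|\le1$. Along a subsequence there are weak-star limits in $L^\infty(dZ)$,*

$$(U_n1_{\mathcal T})(Z/\varepsilon)\rightharpoonup m(Z),\qquad U_n(Z/\varepsilon)\rightharpoonup m+(1-a)u,$$

*where*

$$u(Z)=\frac{2}{S(Z)}\int_0^1m(sZ)\,S(sZ)\,\frac{ds}{s}. \tag{10}$$

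*The mean of m+(1−a)u over the disc |Z| ≤ R equals ∫mw dZ.*

*Proof.* By (9) and weak compactness of measures, there are a subsequence and a function U(Z,ω), with |U| ≤ 1, such that

$$\varepsilon^2\!\int U_n(z)\,\Phi(\varepsilon z,[z])\,dz\longrightarrow\iint U\Phi\,dZ\,dP$$

for all Φ allowed in (9). The two weak limits are then $m=E(U1_C)$ and EU.

Invariance and the constant Jacobian give the exact identity

$$\int U_n\,\Phi(\varepsilon z,[z])\,dz=e^{-2kK\varepsilon}\!\int U_n\,\Phi(\varepsilon F^kz,[F^kz])\,dz. \tag{11}$$

We use it twice. In both cases (5) confines the integrands to a fixed bounded set of values of εz.

First take Φ continuous and k=⌊t/K⌋. By (6) and Gronwall's inequality, $F^kz-z$ differs by a uniform o(1) from the solution ζ(t) of (1) with (Z,ω)=(εz,[z]). In the limit,

$$\iint U\,\Phi(Z,\omega)\,dZ\,dP=\iint U\,\Phi(Z,g_Z^t\omega)\,dZ\,dP .$$

So U(Z,·) is $g_Z^t$-invariant for almost every Z. By Lemma 1(iii), it equals a constant u(Z) on $O_Z$. This gives EU=m+(1−a)u.

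The set C carries no mean current. Indeed, $U1_C$ is invariant and the corresponding orbits are bounded, so dominated convergence gives

$$E\big((V-Z)U1_C\big)=E\big(U1_C\,\zeta(t)/t\big)\longrightarrow0\qquad(t\to\infty).$$

The same holds with 1 in place of U. Since EV=0, we get $E((V-Z)1_O)=-Z$, and hence

$$E\big((V-Z)U\big)=-Zu. \tag{12}$$

Next take k=1 and a smooth Φ=Φ(Z). By (6), with Z=εz,

$$e^{-2K\varepsilon}\Phi(\varepsilon Fz)-\Phi(Z)=K\varepsilon\big((V([z])-Z)\cdot\nabla\Phi-2\Phi+o(1)\big)$$

uniformly. Insert this in (11), multiply by ε/K and pass to the limit. Using (12), we obtain

$$\operatorname{div}(Zu)=2\big(m+(1-a)u\big) \tag{13}$$

in the sense of distributions.

Thus u is locally absolutely continuous on almost every ray, with $r\partial_ru=2m-2au$. By (4), $r\partial_r(uS)=2mS$. Since u is bounded and S→0 at the origin, integration from r=0 gives (10).

Finally, (13) says that $m+(1-a)u=\partial_r(r^2u)/(2r)$. Its mean over the disc is therefore the mean of u over the circle r=R. There S=1, and (10) shows that this mean is ∫mw dZ. ∎

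*Proof of Theorem 1.* Take any sequence of parameters and invariant functions. The weight w is integrable on |Z| ≤ q. So along the subsequence of Lemma 3, both terms in (8) tend to ∫mw dZ. This proves (8) and its uniformity. Taking U=1 shows that the predicted shares have sum tending to 1.

Let $s_T=\pm1$ be the sign of the difference belonging to T in (7). The basins are disjoint and invariant, so (8) applies to $U=\sum_Ts_T1_{B(T)}$. On T we have $U=s_T$ outside the exceptional set X of Lemma 2. The sum in (7) is therefore at most

$$o(1)+2\int_{\varepsilon X}w\,dZ .$$

The area of εX is at most η, so the integral tends to zero with η. This proves (7). Cells of diameter greater than L lie entirely in X, which gives the remaining assertion. ∎

*Proof of Theorem 2.* For a continuous, compactly supported Φ with |Φ| ≤ 1, apply Lemma 3 to $U_n(z)=\Phi(\varepsilon z_\infty)$. On $\mathcal T\setminus X$ we have $|z_\infty-z|\le2L$. Hence Lemma 2 and (9) give m=aΦ along every subsequence. By (4) and (10), $U_n(Z/\varepsilon)$ converges weakly to

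$$a(Z)\Phi(Z)+\frac{1-a(Z)}{S(Z)}\int_0^1\Phi(sZ)\,d_sS(sZ).$$

This is the conditional mean of Φ(ξZ) under the stated law. Testing against continuous functions of Z gives the joint convergence. The last assertion of Lemma 3 gives the density aw. ∎

### 5. The basins of individual attractors for the square web

For q=4 the function a can be computed. For 0<b<1 put

$$Q_b(x)=\sqrt{1-b^2}\,(1-\cos x)-b(x-\sin x),\qquad \Delta(b)=2\big(\sqrt{1-b^2}-b\arccos b\big).$$

Here $Q_b$ is the potential −cos x−bx measured from a local minimum, and Δ(b) is the height of its lower barrier.

Let Σ be the set $0<|Z_1|,|Z_2|<2$, and put $b_i=|Z_i|/2$. For Z∈Σ, let A(Z) be the area of the component containing the origin of

$$\big\{(x,p):\;Q_{b_2}(x)+Q_{b_1}(p)<\Delta(\max(b_1,b_2))\big\}. \tag{14}$$

Put A=0 when $\max|Z_i|\ge2$.

**Theorem 3.** *Let q=4. Then a=A/(2π²) off the axes. Suppose also that K→0, γ/K→0 and $\gamma\ge K^N$ for some fixed N. For every compact set Σ₀⊂Σ,*

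$$\sum_{z_*}\left|\,\mu(B(z_*))-\frac{A(\varepsilon z_*)}{\pi|z_*|^2}\exp\Big(-\frac1{\pi^2}\int_1^\infty A(s\varepsilon z_*)\frac{ds}{s}\Big)\right|\longrightarrow0 .$$

*The sum is over the stable fixed points of F with $\varepsilon z_*\in\Sigma_0$, and $B(z_*)$ is the basin of $z_*$. As Σ₀ exhausts Σ, the limiting total share of these basins tends to 1.*

*Proof.* If $\max|Z_i|\ge2$, one component of the velocity never changes sign, so there are no closed orbits. For Z∈Σ, translations and reflections bring ψ/2 to the form $Q_{b_2}(x)+Q_{b_1}(p)$ plus a constant.

A saddle is a local maximum of one summand and a local minimum of the other. From it issue two coordinate rays, on which ψ is respectively smaller and larger than at the saddle. Hence no closed orbit surrounds a saddle. By the index theorem, each closed orbit surrounds exactly one critical point, which is a centre.

The closed orbits around a minimum therefore fill (14), apart from the centre itself. The symmetry (x,p)↦(π−x,π−p) of the unshifted potential gives a congruent region around each maximum. A period square has area 4π² and contains one minimum and one maximum. Thus a=A/(2π²).

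Over Σ₀ the critical points are uniformly nondegenerate. By (6) and the implicit function theorem, the fixed points of F correspond to these centres and saddles. The stable ones correspond to the centres and have density 2/(4π²).

Put $z_0=z_*$ in (6), so that G(0)=0. An analytic family of area-preserving maps of the form (6) has a modified Hamiltonian to every finite order [14]. That is, there is h=ψ+O(K) with $h\circ G-h=O(K^{N+2})$, both estimates holding in $C^2$ on bounded sets, uniformly in the parameters.

Differentiating at 0 gives $\nabla h(0)=O(K^{N+1})$. Subtract the affine part of h at 0, and change its sign if necessary so that 0 is a minimum. Then

$$h\circ G-h=O(K^{N+2}|\zeta|^2).$$

Inside its well, $xQ_b'(x)>0$ for x≠0. So $\zeta\cdot\nabla h\ge c|\zeta|^2$ on each sublevel disc whose level is a fixed amount below the barrier. On that disc, for ζ≠0,

$$h(e^{-K\varepsilon}G\zeta)-h(\zeta)\le\big(-c'\gamma+O(K^{N+2})\big)|\zeta|^2<0 .$$

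Consequently $B(z_*)\cap\mathcal T$ contains a disc $D(z_*)$ of bounded diameter and area $A(\varepsilon z_*)+o(1)$, uniformly over Σ₀.

Give the plane the measure ε²w(εz)dz. By (4), we may enlarge Σ₀ to a finite union of rectangles with $\int_{\Sigma_0}aw\,dZ>1-\eta$. The total measure of the discs tends to this integral, while that of $\mathcal T$ tends to 1. The sets $(B(z_*)\cap\mathcal T)\setminus D(z_*)$ are disjoint and miss all the discs, so their total measure is at most η+o(1).

Apply (8) to a signed sum of the indicators of the basins, as in the proof of (7). Since A and w are continuous on Σ, we get

$$\sum_{z_*}\big|\mu(B(z_*))-\varepsilon^2A(\varepsilon z_*)\,w(\varepsilon z_*)\big|\le\eta+o(1).$$

As η is arbitrary, both assertions follow. ∎

**Conclusion**

The dependence of the basins on K/γ observed in [4] has been turned into a quantitative limit law, valid for all crystal and quasi-crystal symmetries and for arbitrarily weak dissipation. One function of the conservative problem, the fraction a(Z) of closed orbits at drift Z, determines the shares of the cells and the place of capture along each ray.

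The theorems give no rate of convergence. They control the total error, not the relative error for one prescribed cell. The passage from cells to individual attractors is proved here only for q=4 and $\gamma\ge K^N$.

**References**

1. U. Feudel, C. Grebogi, B.R. Hunt, J.A. Yorke. Map with more than 100 coexisting low-period periodic attractors. Phys. Rev. E 54 (1996), 71.
2. G.M. Zaslavsky, R.Z. Sagdeev, D.A. Usikov, A.A. Chernikov. *Weak Chaos and Quasi-Regular Patterns.* Cambridge University Press, 1991.
3. A.A. Vasil'ev et al. Attractors and stochastic attractors of motion in a magnetic field. Sov. Phys. JETP 67 (1988), 2053.
4. A.V. Savin, D.V. Savin. The coexistence and evolution of attractors in the web map with weak dissipation. arXiv:1302.5361.
5. E.V. Felk, A.P. Kuznetsov, A.V. Savin. Multistability and transition to chaos in the degenerate Hamiltonian system with weak nonlinear dissipative perturbation. arXiv:1311.3222.
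6. A.V. Golokolenov, D.V. Savin. Attractors of a weakly dissipative system allowing transition to the stochastic web in the conservative limit. Rus. J. Nonlin. Dyn. 19 (2023), 111.
7. A. Emami Kopaei, K. Sacha, L. Guo. Classical phase space crystals in an open environment. arXiv:2303.07856.
8. A.I. Neishtadt. Averaging method for systems with separatrix crossing. Nonlinearity 30 (2017), 2871.
9. D. Dolgopyat, M. Freidlin, L. Koralov. Deterministic and stochastic perturbations of area preserving flows on a two-dimensional torus. Ergodic Theory Dynam. Systems 32 (2012), 899. See also D. Dolgopyat, L. Koralov, arXiv:0901.2776.
10. G. Nguetseng, SIAM J. Math. Anal. 20 (1989), 608; G. Allaire, SIAM J. Math. Anal. 23 (1992), 1482. For transport equations, W. E, Comm. Pure Appl. Math. 45 (1992), 301.
11. C.L. Siegel, J.K. Moser. *Lectures on Celestial Mechanics.* Springer, 1971.
12. V.I. Arnold. Topological and ergodic properties of closed 1-forms with incommensurable periods. Funct. Anal. Appl. 25 (1991), 81.
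13. I.A. Dynnikov. Intersections of level surfaces of pseudoperiodic functions. Russian Math. Surveys 49:1 (1994). See also R. De Leo, A survey on quasiperiodic topology, arXiv:1711.01716.
14. G. Benettin, A. Giorgilli. On the Hamiltonian interpolation of near-to-the-identity symplectic mappings with application to symplectic integration algorithms. J. Stat. Phys. 74 (1994), 1117.
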